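\documentclass[a4paper,10pt]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage[height=22.5cm,width=16cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uc}{\mathfrak{u}^{\mathbb{C}}}
\newcommand{\UC}{U^{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Levi cones of arbitrary orbits]{Levi cones of arbitrary orbits of two real forms in complex semi-simple Lie groups}
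\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two real forms of a complex semi-simple Lie group act on it by left and right multiplication. We compute the Levi form and the Levi cone of every orbit, without assuming that it is closed or of maximal dimension. Apart from one family of non-closed orbits, the Levi cone is the whole space or is given by the convex hull of an adjoint orbit. As an application we find, in the irreducible case, the envelope of holomorphy of every orbit that is not totally real.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_1$ and $G_2$ be real forms of a connected complex semi-simple Lie group $\UC$, defined by anti-holomorphic involutions $\sigma_1$ and $\sigma_2$. The double cosets $M_z=G_1zG_2$ are the orbits of the action $(g_1,g_2)\cdot z=g_1zg_2^{-1}$. They are homogeneous CR submanifolds of $\UC$. This paper is about their Levi cones and about the holomorphic extension of their CR functions.

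For $G_1=G_2$ the invariant Stein domains were described in terms of convexity by Lassalle (\cite{La}) when the real form is compact, and by Neeb (\cite{Ne}) inside the Ol'shanski{\u\i} semi-groups. Fels and Geatti (\cite{FG}) found the Levi cones of the generic orbits, that is, of the closed orbits of maximal dimension. The closest earlier work is that of Miebach (\cite{Mie}). For two possibly different real forms he obtained the Levi form of the closed orbits and the Levi cone of the generic ones. His computation uses weight spaces attached to Matsuki's Cartan subsets (\cite{Ma}), which meet only the closed orbits. In related settings, Levi forms of non-closed hypersurface orbits in complexified rank one symmetric spaces were computed in~\cite{GI1}, and hulls of compact orbits associated with bounded symmetric domains in~\cite{KZ}.

Our main result, Theorem~\ref{LeviCone}, gives the Levi cone of every orbit. It is enough to treat irreducible pairs $(\sigma_1,\sigma_2)$. The cone is then the whole space unless $G_1$ is conjugate to $G=G_2$ and the orbit is a translate of $G\exp(iX)G$, where $X\in\g$ is of one of two kinds. In the first case $\pm X$ lies in a certain invariant cone $W$, which is the maximal invariant cone if $\g$ is of Hermitian type. The Levi cone is then the tangent cone at $X$ of the convex hull of $\Ad(G)X$, taken modulo $[\g,X]$, and we give an explicit formula for it. In the second case $\g$ is not of Hermitian type and $[X,[X,\g]]=\R X\neq0$. The Levi cone is then a half-space. These exceptional orbits have no counterpart among the closed ones.

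The method does not use Cartan subsets. We express the Levi form through a single automorphism $\tau_z$ of $\uc$, which need not be semi-simple (Theorem~\ref{LeviForm}). A semi-definite component of the Levi form forces $\tau_z$ to have positive spectrum. Passing to $\log\tau_z$, we are led to classify the commuting pairs $X,Y\in\g$ for which $B([X,w],[Y,w])\geq0$ for all $w\in\g$. The hardest case is that of two nilpotent elements.

Section~4 contains the applications. Outside the first case, every CR function on the orbit is the restriction of a holomorphic function on $\UC$, provided $\UC$ is simply-connected. This includes the exceptional orbits, although their Levi cone is only a half-space. In the first case, with $X\neq0$, the CR functions extend precisely to the domain determined by the convex hull of $\Ad(G)X$ (Theorem~\ref{Envelope}).

\subsection*{Notation}

We write $B$ for the Killing form of $\uc$, and $\g^X$ for the centralizer of $X$ in $\g$. The elliptic, hyperbolic and nilpotent Jordan components of $X\in\g$ are $X_e$, $X_h$ and $X_n$. Tangent vectors of $\UC$ are identified with elements of $\uc$ by left translation. A convex cone is pointed if it contains no line, and $W^0$ is the interior of $W$. CR functions are continuous and satisfy the tangential Cauchy--Riemann equations weakly.

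\section{The Orbits of $G_1\times G_2$}

\subsection{Tangent spaces}

The Levi form is a local object, so we assume throughout that $\UC$ is simply-connected. Then $G_1$ and $G_2$ are connected. The decomposition of $\uc$ into minimal ideals stable under $\sigma_1$ and $\sigma_2$ splits the groups, the orbits and the Levi cones into direct products. We therefore also assume throughout that the pair is \emph{irreducible}: no ideal other than $0$ and $\uc$ is stable under both involutions.

The action is real algebraic, so every orbit is an embedded submanifold. As in~\cite{Ma} we put
\[
\sigma_z:=\Ad(z^{-1})\sigma_1\Ad(z),\qquad \tau_z:=\sigma_z\sigma_2,\qquad \lie{l}_z:=\Ad(z^{-1})\g_1\cap\g_2 .
\]
For $z,h\in\UC$ we have
\begin{equation}\label{tau}
\sigma_2\tau_z\sigma_2=\tau_z^{-1},\qquad \tau_{zh}=\Ad(h)^{-1}\tau_z\Ad\bigl(\sigma_2(h)\bigr).
\end{equation}

\begin{lem}\label{Tangent}
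The orbit $M_z$ is a generic CR submanifold with complex tangent space $H_zM_z=(\tau_z-1)\uc$. The map $v\mapsto B(v,\cdot)|_{\lie{l}_z}$ identifies $T_zM_z/H_zM_z$ with $\lie{l}_z^*$, and $v\mapsto\im B(v,\cdot)|_{\lie{l}_z}$ identifies $\uc/T_zM_z$ with $\lie{l}_z^*$.
\end{lem}

\begin{proof}
We have $T_zM_z=\Ad(z^{-1})\g_1+\g_2$, which spans $\uc$ over $\C$. A real form is its own orthogonal space for $\im B$. Hence $T_zM_z=\{v;\ \im B(v,\lie{l}_z)=0\}$ and $H_zM_z=\{v;\ B(v,\lie{l}_z)=0\}$. The space $\ker(\tau_z-1)$ is $\sigma_2$--stable and $\sigma_z=\sigma_2$ on it, so it equals $\lie{l}_z^\C$. Since $\tau_z$ preserves $B$, its orthogonal space is $(\tau_z-1)\uc$.
\end{proof}

\subsection{Positive points}

\begin{defn}
We call $z$ positive if all eigenvalues of $\tau_z$ are positive real numbers. We put $N:=\{n\in\UC;\ \tau_n=1\}$, $G:=G_2$ and $\g:=\g_2$.
\end{defn}

If $n\in N$, then $n^{-1}G_1n=G$, and irreducibility implies that $\g$ is simple. In this case $N$ is a coset of the normalizer of $\g$, so its components are cosets of $G$.

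\begin{lem}\label{Polar}
Let $\cU$ be the set of all $X\in\g$ such that the eigenvalues $\lambda$ of $\ad X$ satisfy $\lvert\re\lambda\rvert<\pi/2$. The map $(n,X)\mapsto z=n\exp(iX)$ is a diffeomorphism of $N\times\cU$ onto an open set, and $\tau_z=e^{-2i\ad X}$. The positive points of $\UC$ are exactly the points $n\exp(iX)$ with $X_h=0$.
\end{lem}

\begin{proof}
The formula for $\tau_z$ follows from~\eqref{tau}. The principal logarithm of $\tau_z$ recovers $X$ smoothly from $z$. So the map is an injective immersion between manifolds of equal dimension. If $X_h=0$, then $z$ is positive.

Conversely, if $z$ is positive, the logarithm of $\tau_z$ with real spectrum is a derivation. Write it as $-2i\ad X$ with $X\in\uc$. The first identity in~\eqref{tau} gives $X\in\g$, and the second gives $z\exp(-iX)\in N$.
\end{proof}

\subsection{Invariant cones and extremal elements}

Let $\g=\lie{k}\oplus\lie{p}$ be simple, let $K\subset G$ correspond to $\lie{k}$, and let $\lie{t}$ be a maximal torus of $\lie{k}$. We regard the weights of $\lie{t}$ as real linear forms, by writing $[T,w]=i\alpha(T)w$. The weights in $\lie{k}^\C$ and $\lie{p}^\C$ form the sets $\Delta_{\lie{k}}$ and $\Delta_{\lie{p}}$.

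If $\g$ is of Hermitian type, then $\lie{p}^\C=\lie{p}^+\oplus\lie{p}^-$ is a sum of two dual irreducible $\lie{k}$--modules. In this case $C_{\max}\subset\lie{t}$ is the cone on which all weights of $\lie{p}^+$ are non-negative. For compact $\g$ we put $C_{\max}:=\lie{t}$. In the remaining case $\lie{p}^\C$ is irreducible, and we put $C_{\max}:=\{0\}$. In all cases let
\[
W:=\overline{\Ad(G)C_{\max}} .
\]
We need the following results of Vinberg and Paneitz (\cite{Vi}, \cite{Pa}) and, for compact $\g$, of Kostant (\cite{Ko}). The set $W$ is a convex cone with $W\cap\lie{t}=C_{\max}$ and $W^0=\Ad(G)C_{\max}^0$. It is pointed unless $\g$ is compact. Moreover, the convexity theorem for the projection of an orbit to $\lie{t}$ gives
\begin{equation}\label{Convexity}
B\bigl(\Ad(g)X,Y\bigr)\leq\max_{w}B(wX,Y)\qquad(X,Y\in C_{\max},\ g\in G),
\end{equation}
where $w$ runs through the Weyl group of $\lie{k}$.

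A nilpotent element $E\neq0$ belongs to a triple $(E,H,F)$ with $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. The triple can be chosen in any subalgebra that contains $E$ and is reductive in $\g$. We write $\g(k)$ for the eigenspaces of $\ad H$ and put $\iota:=\exp\bigl(\frac{\pi}{2}\ad(E-F)\bigr)$. Then $\iota E=-F$ and $\iota H=-H$.

\begin{defn}
An element $E\neq0$ of $\g$ is extremal if $[E,[E,\g]]=\R E$. Equivalently, $E$ is nilpotent, $\g(2)=\R E$, and $\g(k)=0$ for $k>2$.
\end{defn}

\begin{lem}\label{Hermitian}
Let $\g$ be of Hermitian type.
\begin{enumerate}[(1)]
\item If $X\in W$, then $X_h=0$ and $X_e,X_n\in W$.
\item If $E\in W$ is nilpotent, then $B(E,Y)\leq0$ for all $Y\in W$.
\item Every extremal element lies in $W\cup-W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $X$ is a limit of elliptic elements, $X_h=0$. If $X_n\neq0$, choose its triple in $\g^{X_e}$. Then $X_e=\lim_{t\to-\infty}e^{t\ad H}X$ and $X_n=\lim_{t\to\infty}e^{-2t}e^{t\ad H}X$.

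(2) Let $E\neq0$. The element $E-F=E+\iota E$ is elliptic and lies in $W$. By~\eqref{Convexity}, $B(\cdot,Y)$ is bounded above on its orbit for each $Y\in\Ad(G)C_{\max}$. Now use $E=\lim_{t\to\infty}e^{-2t}e^{t\ad H}(E-F)$.

(3) As $W$ has interior points, some $X\in W$ has a non-zero component in $\g(2)=\R E$. This component is $\lim_{t\to\infty}e^{-2t}e^{t\ad H}X\in W$.
\end{proof}

\begin{lem}\label{Plane}
If $\g$ is not of Hermitian type, every extremal element $E$ lies in a two-dimensional Abelian subalgebra whose non-zero elements are all conjugate to $E$ under $G$.
\end{lem}

\begin{proof}
Choose a positive system of restricted roots for which $H$ is dominant. Then $\R E=\g(2)$ is the root space of the highest root $\gamma$, so the long roots have multiplicity one. A simple algebra with this property and with restricted root system $C_r$ or $BC_r$, $r\geq1$, is of Hermitian type (\cite{He}, Chapter~X, Table~VI). Every other irreducible root system contains a long root $\beta$ at angle $\pi/3$ to $\gamma$. The plane $\g_\gamma\oplus\g_\beta$ is Abelian. It is the standard module for the copy of $\lie{sl}(2,\R)$ generated by $\g_{\pm(\gamma-\beta)}$, so its non-zero elements are conjugate.
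\end{proof}

We now define the invariant set
\[
\Sigma:=N\exp\bigl(i(W\cup-W)\bigr).
\]
It is empty if $N$ is empty, that is, if $G_1$ and $G_2$ are not conjugate. If $N\neq\emptyset$ and $\g$ is compact, then $\Sigma=\UC$.

\begin{lem}\label{Connected}
The set $\UC\setminus\Sigma$ is open and connected.
\end{lem}

\begin{proof}
The positive points form a closed set on which $X$ depends continuously on $z$. Hence $\Sigma$ is closed.

We may assume that $N\neq\emptyset$ and that $\g$ is non-compact. The set $\g\setminus(W\cup-W)$ is connected. This is clear if $W=\{0\}$. Otherwise choose a linear form $\lambda$ that is positive on $W\setminus\{0\}$, and an element $A\in W\setminus\{0\}$. If $X\notin W\cup-W$ and $\lambda(X)\geq0$, the path $X-tA$, $t\geq0$, reaches the connected set $\ker\lambda\setminus\{0\}$ without meeting $W\cup-W$. The case $\lambda(X)\leq0$ is symmetric.

Since $\cU$ is a star-shaped neighborhood of $0$, the set $\cU\setminus(W\cup-W)$ is connected as well. So each component of the neighborhood $N\exp(i\cU)$ of $\Sigma$ meets $\UC\setminus\Sigma$ in a non-empty connected set. A locally constant function on $\UC\setminus\Sigma$ therefore extends to one on $\UC$, and is constant.
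\end{proof}

\section{CR Geometry of Arbitrary Orbits}

\subsection{The Levi form}

We use the normalization of~\cite{Mie}. If $V,V'$ are sections of $HM_z$ with values $v,v'$ at $z$, then
\[
\cL_z(v,v'):=\tfrac{i}{2}[V,V']_z-\tfrac12[V,JV']_z\bmod H_z^\C M_z .
\]
This form is Hermitian. The Levi cone $\cC_z$ is the closed convex cone generated by the values $\cL_z(v,v)$. By Lemma~\ref{Tangent} we regard it as a subset of $\lie{l}_z^*$. From now on we write $\bar u:=\sigma_2(u)$.

\begin{thm}\label{LeviForm}
Let $z\in\UC$ be arbitrary, and let $v=(\tau_z-1)u$ and $v'=(\tau_z-1)u'$. Then
\[
\cL_z(v,v')(Y)=iB\bigl([v,\bar u'],Y\bigr)\qquad\text{for all }Y\in\lie{l}_z .
\]
\end{thm}

\begin{proof}
Following~\cite{Mie}, we pull back to the group. The map $(a,b)\mapsto zab^{-1}$ is an equivariant submersion from $z^{-1}G_1z\times G_2$ onto $M_z$. Its differential at the identity is $(\xi_1,\xi_2)\mapsto\xi_1-\xi_2$. The preimage of $HM_z$ is a left-invariant distribution. The bracket of two of its sections, taken modulo the distribution, is tensorial. So we may compute it with lifts of sections of $HM_z$ or with left-invariant fields.

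The vector $v$ lifts to $(\tau_zu+\bar u,\,u+\bar u)$, and $iv$ lifts to $(i\tau_zu-i\bar u,\,iu-i\bar u)$. Modulo $H_zM_z$ we obtain
\[
[V,JV]_z\equiv[\tau_zu+\bar u,\,i\tau_zu-i\bar u]-[u+\bar u,\,iu-i\bar u]=-2i[v,\bar u].
\]
This is the claim for $u=u'$. Polarization gives the general case.
\end{proof}

\subsection{Reduction to adjoint orbits}

We shall use the following observation several times.
\begin{itemize}
\item[$(*)$] If a Lie algebra is a sum $\lie{h}+\lie{m}$ of subspaces with $[\lie{h},\lie{m}]\subset\lie{m}$, then the subalgebra generated by $\lie{m}$ is an ideal.
\end{itemize}
For $X,Y,w\in\g$ let $Q_{X,Y}(w):=B([X,w],[Y,w])$, and define the closed convex cones
\begin{align*}
\cD(X)&:=\{Y\in\g^X;\ Q_{X,Y}\geq0\},\\
\cN(X)&:=\{Y\in\g;\ B(\Ad(g)X-X,Y)\leq0\text{ for all }g\in G\}.
\end{align*}
The relation $Y\in\cD(X)$ is symmetric in $X$ and $Y$, and $\cD(-X)=-\cD(X)$. Differentiating once and twice along $g=\exp(tw)$ shows that $\cN(X)\subset\cD(X)$.

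\begin{prop}\label{Reduction}
If $z$ is not positive, then $\cC_z=\lie{l}_z^*$. If $z=n\exp(iX)$ is positive, with $X_h=0$, then $\lie{l}_z=\g^X$ and
\[
\cC_z=\{\lambda\in\lie{l}_z^*;\ \lambda\leq0\text{ on }\cD(X)\}.
\]
\end{prop}

\begin{proof}
By duality it suffices to find all $Y\in\lie{l}_z$ that are non-positive on $\cC_z$. Write $\tau=\tau_z$. The operators $\tau$ and $i\ad Y$ commute, and they are self-adjoint for the non-degenerate Hermitian form $B(u,\bar u')$. Put $A:=i(\ad Y)(\tau-1)$ and $q(u,u'):=B(Au,\bar u')$. By Theorem~\ref{LeviForm}, the condition on $Y$ is $q\leq0$.

Suppose that $q\leq0$ and $Y\neq0$. Then $q$ is definite on $\uc/\ker A$, and $\tau$ acts there as a self-adjoint operator. By~\eqref{tau} we have $\sigma_2A\sigma_2=A\tau^{-1}$, and hence
\[
q(\tau^{-1}u,u)=q(\bar u,\bar u)\leq0 .
\]
So the eigenvalues of $\tau$ on $\uc/\ker A$ are positive.

Let $\lie{h}$ be the sum of the generalized eigenspaces of $\tau$ for positive eigenvalues, and let $\lie{m}$ be the sum of the others. We have shown that $\lie{m}\subset\ker A$. As $\tau-1$ is invertible on $\lie{m}$, this means $[Y,\lie{m}]=0$. By $(*)$ the subalgebra generated by $\lie{m}$ is an ideal. It is stable under $\tau$ and $\sigma_2$, hence under $\sigma_z$ and $\sigma_1$. It commutes with $Y\neq0$, so it vanishes by irreducibility. Thus $z$ is positive.

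Now let $\tau=e^{-2i\ad X}$ with $X_h=0$. The function $r(t)=\bigl((1-e^{-2t})/(2t)\bigr)^{1/2}$ is positive and analytic on $\R$, and $i\ad X$ has real spectrum. So $R:=r(i\ad X)$ is invertible and is a real polynomial in $i\ad X$. We have $\tau-1=-2i(\ad X)R^2$, which gives $\lie{l}_z=\g^X$. Writing $Ru=w_1+iw_2$ with $w_j\in\g$, we find
\[
q(u,u)=-2Q_{X,Y}(w_1)-2Q_{X,Y}(w_2).
\]
Hence $q\leq0$ if and only if $Y\in\cD(X)$.
\end{proof}

It remains to determine $\cD(X)$ for simple $\g$.

\begin{lem}\label{Jordan}
If $\cD(X)\neq\{0\}$, then $X_h=0$. If $X_h=0$, then $\cD(X)=\cD(X_e)\cap\cD(X_n)$. Consequently, for $X\neq0$ every $Y\in\cD(X)$ satisfies $Y_h=0$ and $Y_e,Y_n\in\cD(X)$.
\end{lem}

\begin{proof}
Let $0\neq Y\in\cD(X)$ and $S:=\ad X\ad Y$. The form $Q_{X,Y}$ is positive definite on $\g/\ker S$. On this space $\ad X_h$ and $\ad X_n$ are skew-symmetric and have real spectrum, so they vanish. Thus $S\ad X_h=S\ad X_n=0$.

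As $\ad X$ is invertible on $[X_h,\g]$, the element $Y$ centralizes this space. By $(*)$ we get $X_h=0$. Likewise $\ad X_n\ad Y$ vanishes on $[X_e,\g]$. The $B$--orthogonal decomposition $\g=\g^{X_e}\oplus[X_e,\g]$ is stable under $X_e$, $X_n$ and $Y$. The form $Q_{X_e,Y}$ vanishes on the first summand, and $Q_{X_n,Y}$ vanishes on the second. Their sum $Q_{X,Y}$ is non-negative, so both are non-negative. This proves $\cD(X)\subset\cD(X_e)\cap\cD(X_n)$. The other inclusion is obvious, and the last claim follows by symmetry.
\end{proof}

\subsection{Elliptic elements}

For $X\in\lie{t}$ let $L_X\subset G$ be the connected subgroup with Lie algebra $\g^X$, and put
\[
C(X):=\{Y\in C_{\max};\ \alpha(X)\alpha(Y)\leq0\text{ for all }\alpha\in\Delta_{\lie{k}}\}.
\]

\begin{prop}\label{Elliptic}
Let $0\neq X\in\lie{t}$. If $X\notin C_{\max}\cup-C_{\max}$, then $\cD(X)=\{0\}$. If $X\in C_{\max}$, then
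\[
\cD(X)=\cN(X)=\overline{\Ad(L_X)C(X)}\subset W .
\]
\end{prop}

\begin{proof}
Let $Y\in\cD(X)$ with $Y_n\neq0$, and choose a triple $(Y_n,H,F)$ commuting with $X$ and $Y_e$. By Lemma~\ref{Jordan} we have $-F=\iota Y_n\in\cD(X)$. So $\cD(X)$ contains the elliptic elements $Y-\eps F$ for $\eps>0$. Every elliptic element of $\g^X$ is conjugate under $L_X$ to an element of $\lie{t}$. Therefore $\cD(X)$ is the closure of $\Ad(L_X)(\cD(X)\cap\lie{t})$.

Evaluation on weight vectors shows that $Y\in\lie{t}$ belongs to $\cD(X)$ if and only if
\begin{equation}\label{Signs}
\alpha(X)\alpha(Y)\leq0\ \text{ on }\Delta_{\lie{k}},\qquad \alpha(X)\alpha(Y)\geq0\ \text{ on }\Delta_{\lie{p}} .
\end{equation}
Let $Y\neq0$ satisfy~\eqref{Signs}. Choose a Weyl chamber of $\lie{k}$ for which $X-Y$ is dominant. By the first condition, $X$ and $-Y$ are both dominant. So among the weights of an irreducible $\lie{k}$--module, the highest one takes the largest value on $X$ and the smallest value on $Y$. The lowest one does the opposite.

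Suppose that $\g$ is neither compact nor of Hermitian type. Then $\lie{p}^\C$ is irreducible and faithful, and $\Delta_{\lie{p}}=-\Delta_{\lie{p}}$. Its highest weight $\mu$ satisfies $\mu(X)>0>\mu(Y)$, contradicting~\eqref{Signs}.

Suppose that $\g$ is of Hermitian type, and let $\mu$ and $\nu$ be the highest and lowest weights of $\lie{p}^+$. After replacing $(X,Y)$ by $(-X,-Y)$ if necessary, some weight of $\lie{p}^+$ is positive on $X$. Then $\mu(X)>0$, so $\mu(Y)\geq0$, and hence $Y\in C_{\max}$. Since $Y\neq0$ we have $\nu(Y)>0$, so $\nu(X)\geq0$, and hence $X\in C_{\max}$.

This proves the first claim. It also shows that $\cD(X)\cap\lie{t}=C(X)$ for $X\in C_{\max}$; for compact $\g$ this is immediate from~\eqref{Signs}. Finally, let $Y\in C(X)$. Then $X$ and $-Y$ lie in a common closed chamber, and $B$ is negative definite on $\lie{t}$. So the maximum in~\eqref{Convexity} equals $B(X,Y)$, and $Y\in\cN(X)$. As $\cN(X)$ is closed and $L_X$--invariant, $\cD(X)\subset\cN(X)$.
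\end{proof}

\subsection{Nilpotent elements}

In this subsection $E\neq0$ is nilpotent, $(E,H,F)$ is a triple, and $\lie{z}$ is the centralizer of the triple.

The cone $\cD(E)$ is pointed. Indeed, if $\pm Y\in\cD(E)$, then $Y$ centralizes $[E,\g]$. This space contains $H$ and all $\g(k)$ with $k>0$. Thus $Y\in\lie{z}$ and $\iota Y=Y$. So $Y$ centralizes all $\g(k)$ with $k\neq0$, and $Y=0$ by $(*)$.

\begin{prop}\label{Nilpotent}
Let $E\notin W\cup-W$. If $E$ is extremal, then $\cD(E)=\R^{\geq0}E$. Otherwise $\cD(E)=\{0\}$.
\end{prop}

\begin{proof}
If $E$ is extremal, then $Q_{E,E}$ has rank one and $Q_{E,E}(F)=B(H,H)>0$, so $E\in\cD(E)$. It therefore suffices to assume $\cD(E)\neq\{0\}$ and to show that $E$ is extremal and $\cD(E)\subset\R E$.

\smallskip
\emph{Step 1. We have $\cD(E)\subset\g(2)$, and $\g(k)=0$ for $k>2$.}

The cone $\cD(E)$ lies in $\bigoplus_{k\geq0}\g(k)$ and is stable under $e^{t\ad H}$. So it contains the lowest and the highest homogeneous component of each of its elements. Let $0\neq Y\in\cD(E)\cap\g(k)$.

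Suppose that $k=0$, so that $Y\in\lie{z}$. Then $\cD(E)$ contains a non-zero elliptic element. We can take $Y_e$ if it is non-zero, and otherwise $Y-F'$ for a triple $(Y,H',F')$ in $\lie{z}$. By symmetry and Proposition~\ref{Elliptic} we get $E\in W\cup-W$, which is excluded.

Thus $k>0$. The form $Q_{E,Y}$ vanishes on $\g(j)$ unless $2j+k+2=0$. As it is semi-definite, $\ad Y\ad E$ vanishes on all those $\g(j)$. But $[Y,[E,F]]=-kY\neq0$. Hence the remaining index is $j=-2$, and $k=2$.

Moreover, $Y$ centralizes $[E,\g(j)]=\g(j+2)$ for all $j\geq-1$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $Y$ lies in degrees at most $2$. This ideal is $\g$, which completes Step~1.

\smallskip
Put $V:=\g(2)=(\ad E)^2\g$. The last argument, applied to any non-zero element of $V$, shows that $V$ is an irreducible $\g(0)$--module. The space $\g(-2)\oplus\g(0)\oplus\g(2)$ is a sum of one- and three-dimensional modules for the triple. Thus $\g(0)=\lie{z}\oplus[V,F]$, and $\iota$ acts on the two summands by $1$ and $-1$.

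Choose a Cartan involution $\theta$ of $\g$ with $\theta E=-F$ and $\theta H=-H$, and use the inner product $(x,y):=-B(x,\theta y)$. The automorphism $\kappa:=\theta\iota=\iota\theta$ is orthogonal and fixes the triple. It is an involution on $\g(0)$ and on $V$.

For $Y\in V$ put $h_Y:=[Y,F]$, so that $[h_Y,E]=2Y$. The operator $\ad Y\ad E$ vanishes in degrees greater than $-2$. For $x\in V$ and $w=-\iota x\in\g(-2)$ we have $[E,w]=[x,F]$, and therefore $[Y,[E,w]]=-[h_Y,x]$. This gives $Q_{E,Y}(w)=([h_Y,x],\kappa x)$. Hence
\begin{equation}\label{DE}
\cD(E)=\{Y\in V;\ ([h_Y,x],\kappa x)\geq0\text{ for all }x\in V\}.
\end{equation}

\smallskip
\emph{Step 2. The involution $\kappa$ is the identity on $V$.}

Since $\cD(E)$ is pointed and $\kappa$--stable, it contains some $Y\neq0$ with $\kappa Y=Y$. The element $h:=h_Y$ satisfies $\kappa h=h$ and $\iota h=-h$. So $\theta h=-h$, and $\ad h$ is symmetric. We refer to its eigenvalues as weights.

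If $\xi\in\g(0)$ has negative weight, then $\xi+\iota\xi\in\lie{z}$, and $\iota\xi$ has positive weight. So $V=[\g(0),E]$ is obtained from $E$ by applying elements of non-negative weight. Hence $E$ has a non-zero component in the lowest weight space of $V$. This component is fixed by $\kappa$, so its weight is non-negative by~\eqref{DE}. Thus $\ad h\geq0$ on $V$. Using~\eqref{DE} again, we see that $V^-:=\{x\in V;\ \kappa x=-x\}$ has weight zero.

Let $\lie{n}$ be the sum of the positive weight spaces in $\g(0)$. Then $[\lie{n},V]\cap V^-=0$. If $\xi\in\lie{n}$ and $\kappa\xi=-\xi$, it follows that $[\xi,E]=0$. Then $\xi\in\lie{z}$ and $\iota\xi=\xi$, which forces $\xi=0$ because $\iota$ reverses weights. So $\kappa$ fixes $\lie{n}$ pointwise. Consequently $[\lie{n},V^-]\subset V^-$, and therefore $[\lie{n},V^-]=0$.

The $\g(0)$--module generated by $V^-$ thus has no positive weight. But $V$ has one, since $[h,E]=2Y\neq0$. Irreducibility gives $V^-=0$.

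\smallskip
It follows that $\ad h_Y$ is symmetric for every $Y\in V$, and that $\cD(E)$ consists of those $Y$ for which it is non-negative on $V$. Since $h_E=H$, the element $E$ is an interior point of $\cD(E)$ in $V$.

\smallskip
\emph{Step 3. Every boundary point $Y\neq0$ of $\cD(E)$ in $V$ lies in $W\cup-W$.}

There is some $0\neq x\in V$ with $[h_Y,x]=0$. The weights of $h_Y$ on $\g(-2)$ are non-positive, and so are those occurring in $[x,F]$. As $\iota[x,F]=-[x,F]$, only the weight zero occurs. Hence
\[
0=[x,[h_Y,F]]=2[x,\theta Y].
\]
So $\ad Y$ annihilates $\theta x\in\g(-2)$. Therefore $(\ad Y)^2\g=(\ad Y)^2\g(-2)$ is a proper subspace of $V$.

Suppose that $Y\notin W\cup-W$. Then Step~1 applies to $Y$, because $E\in\cD(Y)$. It says that the grading of $Y$ has degrees between $-2$ and $2$, and that $E$ lies in its top piece $(\ad Y)^2\g$. This gives $V=(\ad E)^2\g\subset(\ad Y)^2\g$, a contradiction.

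\smallskip
\emph{Step 4. We have $\dim V=1$.}

If $\dim V\geq3$, the non-zero boundary points of the pointed cone $\cD(E)$ form a connected set. Since $W\cap-W=\{0\}$, they all lie in $W$ or all lie in $-W$. By convexity so does $E$, which is excluded.

Suppose that $\dim V=2$. By Step~2 the inner product on $V$ is $-B(x,\iota y)$. So $\lie{z}$ acts on $V$ by skew-symmetric maps. They annihilate $E$ and hence vanish. Then $\g(0)$ acts through the span of the identity and one symmetric map, contradicting irreducibility.
\end{proof}

\begin{rem}
In the language of the Kantor--Koecher--Tits construction, Step~2 says that the Jordan algebra $\g(2)$ is Euclidean, and $\cD(E)$ is its cone of squares.
\end{rem}

\begin{prop}\label{NilpotentW}
If $E\in W$, then $\cD(E)=\cN(E)=W\cap E^\perp$.
\end{prop}

\begin{proof}
Here $\g$ is of Hermitian type. Lemma~\ref{Hermitian}(2) gives $W\cap E^\perp\subset\cN(E)\subset\cD(E)$. If $Y$ commutes with $E$, then $\ad E\ad Y$ is nilpotent. So $\cD(E)\subset E^\perp$.

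By Lemma~\ref{Jordan} it remains to show that a non-zero elliptic or nilpotent $Y\in\cD(E)$ lies in $W$. Since $\cD(Y)\neq\{0\}$, Propositions~\ref{Elliptic} and~\ref{Nilpotent} and Lemma~\ref{Hermitian}(3) give $Y\in W\cup-W$. If $Y\in-W$, then $-Y\in W\cap E^\perp\subset\cD(E)$. This is impossible because $\cD(E)$ is pointed.
\end{proof}

\subsection{The Levi cone}

\begin{thm}\label{LeviCone}
Let $(\sigma_1,\sigma_2)$ be irreducible, and let $z\in\UC$ be arbitrary.
\begin{enumerate}[(1)]
\item Let $z=n\exp(iX)$ with $n\in N$ and $X\in W\cup-W$. Then $\lie{l}_z=\g^X$, and $\cC_z$ is the closed convex cone generated by
\[
B\bigl(\Ad(g)X-X,\,\cdot\,\bigr)\big|_{\g^X},\qquad g\in G .
\]
If $X=0$, the orbit is totally real. Otherwise $\cC_z$ has interior points and is not the whole space. If $X\in W$ is conjugated so that $X_e\in C_{\max}$, then $\cC_z$ consists of the linear forms that are non-positive on
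\begin{equation}\label{Explicit}
X_n^\perp\cap\overline{\Ad(L_{X_e})C(X_e)} .
\end{equation}
Replacing $X$ by $-X$ changes the sign of the cone.
\item Let $z=n\exp(iX)$ with $n\in N$, where $X$ is extremal and $\g$ is not of Hermitian type. Then $\cC_z$ is the half-space $\{\lambda\in\lie{l}_z^*;\ \lambda(X)\leq0\}$.
\item In all other cases $\cC_z=\lie{l}_z^*$. In particular, this holds for every orbit if $G_1$ and $G_2$ are not conjugate in $\UC$.
\end{enumerate}
\end{thm}

We call the orbits in (2) \emph{exceptional}. They are not closed, since $nG$ lies in their closure. The smallest example is the orbit through $1+iE_{13}$ for $G_1=G_2=\mathrm{SL}(3,\R)$.

\begin{rem}
For generic orbits we recover the Levi cone theorem of~\cite{Mie}, which incorporates a correction of~\cite{FG} due to Geatti. In the third part of that theorem, as stated in the arXiv version, the equality $\sigma_1=\sigma_2$ should be read as conjugacy, both signs of $C_{\max}$ should be admitted, and compact $\g$ should be grouped with the Hermitian ones.
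\end{rem}

\begin{proof}[Proof of Theorem~\ref{LeviCone}]
By Proposition~\ref{Reduction} we may assume that $z=n\exp(iX)$ is positive, and we have to determine $\cD(X)$. For $X=0$ we have $H_zM_z=0$. So let $X\neq0$.

{\bf(1)} We may assume $X\in W$. Then $X_e,X_n\in W$ by Lemma~\ref{Hermitian}(1); for compact $\g$ this is trivial. Lemma~\ref{Jordan} and Propositions~\ref{Elliptic} and~\ref{NilpotentW} give
\[
\cD(X)=\cD(X_e)\cap\cD(X_n)=\cN(X_e)\cap\cN(X_n)\subset\cN(X).
\]
Hence $\cD(X)=\cN(X)$, and duality yields the first description of $\cC_z$. The same two propositions identify $\cD(X)$ with~\eqref{Explicit}. For $X_e=0$ note that $L_0=G$ and $C(0)=C_{\max}$.

The vectors $\Ad(g)X-X$ span a non-zero ideal. So $\cN(X)$ is pointed, and $\cC_z$ has interior points. Finally, $\cN(X)\neq\{0\}$. If $X_n\neq0$, it contains $X_n$ by Lemma~\ref{Hermitian}(2). If $X_n=0$, it contains $C(X)$. This cone contains $-X$ for compact $\g$, and a non-zero central element of $\lie{k}$ for Hermitian $\g$.

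{\bf(2)} Here $W=\{0\}$, and Proposition~\ref{Nilpotent} applies.

{\bf(3)} Suppose that $\cD(X)=\cD(X_e)\cap\cD(X_n)\neq\{0\}$. If $\g$ is compact, we are in case~(1). If $W=\{0\}$, then $X_e=0$ by Proposition~\ref{Elliptic}, and $X$ is extremal by Proposition~\ref{Nilpotent}. This is case~(2).

Let $\g$ be of Hermitian type. By Propositions~\ref{Elliptic}--\ref{NilpotentW} and Lemma~\ref{Hermitian}(3), each non-zero component $X'\in\{X_e,X_n\}$ lies in one of the cones $\pm W$, and $\cD(X')$ lies in the same cone. Since $W$ is pointed, the signs agree. Hence $X\in W\cup-W$, which is case~(1).
\end{proof}

\section{Applications}

\subsection{Local extension of CR functions}

Let $M$ be a smooth generic submanifold of $\C^d$, and let $z\in M$. A wedge at $z$ is a set
\[
\{p+v;\ p\in\omega',\ v\in\Gamma,\ |v|<\eps\},
\]
where $\omega'$ is a small connected open neighborhood of $z$ in $M$ and $\Gamma$ is an open convex cone in the normal space at $z$. We call $\Gamma$ admissible if $\overline{\Gamma}\setminus\{0\}$ lies in the interior of $i\cC_z$. We write $\widehat{\omega}$ for the polynomial hull of a compact set $\omega$. We use two classical theorems.
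\begin{enumerate}[(a)]
\item (Baouendi--Treves, \cite{BT}.) There is a compact neighborhood $\omega$ of $z$ in $M$ on which every CR function on $M$ is a uniform limit of polynomials.
\item (Boggess--Polking, \cite{BP}.) Let $\omega$ be any compact neighborhood of $z$ in $M$. For each admissible $\Gamma$, the hull $\widehat{\omega}$ contains a wedge at $z$ with cone $\Gamma$. If $\cC_z$ is the whole space, then $\widehat{\omega}$ is a neighborhood of $z$ in $\C^d$.
\end{enumerate}
The form (b) follows from the usual extension statement by applying it to $1/(P-c)$, where $P$ is a polynomial and $|c|>\max_\omega|P|$. The polynomials in (a) converge uniformly on $\widehat{\omega}$. So CR functions extend continuously to $\widehat{\omega}$ and holomorphically to its interior.

\begin{thm}\label{Local}
Let $z\notin\Sigma$. For each open neighborhood of $z$ in $M_z$, all CR functions on it extend holomorphically to one fixed neighborhood of $z$ in $\UC$.
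\end{thm}

\begin{proof}
We work in a chart and show that $z$ is an interior point of $\widehat{\omega}$ for every compact neighborhood $\omega$ of $z$ in $M_z$. By Theorem~\ref{LeviCone} and (b), only the exceptional case $z=n\exp(iE)$ remains.

Let $E,E'$ be a basis of the plane in Lemma~\ref{Plane}. For $\zeta=s+it$ the point
\[
z_\zeta:=z\exp(\zeta E')=n\exp(sE')\exp\bigl(i(E+tE')\bigr)
\]
lies in $M_z$. By Theorem~\ref{LeviCone}(2) and Lemma~\ref{Tangent}, a vector $v$ at $z_\zeta$ projects into the interior of $i\cC_{z_\zeta}$ if $\im B(v,E+tE')<0$.

Choose $A,A'\in\g$ with $B(A,E)=B(A',E')=-1$ and $B(A,E')=B(A',E)=0$. Put $v(\zeta):=i\zeta^2A+2\zeta A'$. Then
\[
\im B\bigl(v(\zeta),E+tE'\bigr)=-(s^2-t^2)-2t^2=-|\zeta|^2 .
\]
Fix $\delta>0$ such that $z_\zeta$ is an interior point of $\omega$ in $M_z$ for $|\zeta|\leq\delta$. The holomorphic disc
\[
\zeta\mapsto z_\zeta\exp\bigl(\eps v(\zeta)\bigr),\qquad|\zeta|\leq\delta,
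\]
has center $z$. Apply (b) at the points $z_\zeta$ with $|\zeta|=\delta$. By compactness, for small $\eps>0$ the boundary of the disc lies in a finite union of wedges contained in $\widehat{\omega}$. Wedges are open, so all small translates of the disc also have their boundary in $\widehat{\omega}$. By the maximum principle their centers lie in $\widehat{\omega}$.
\end{proof}

This argument is an explicit instance of the propagation of extendibility along complex curves, compare~\cite{Tr}.

\subsection{Equivariant Riemann domains}

Let $\pi\colon Z\to\UC$ be a locally biholomorphic map from a connected Stein manifold. We assume that $G_1\times G_2$ acts continuously on $Z$ and that $\pi$ is equivariant. We realize $Z$ as a closed submanifold of some $\C^m$. The first half of the next proof is a version of the criterion of~\cite{FG} for Riemann domains.

\begin{prop}\label{Entire}
If $\pi(Z)\not\subset\Sigma$, then $\pi$ is biholomorphic.
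\end{prop}

\begin{proof}
Let $s$ be a section of $\pi$ over a ball $b$ that is relatively compact in a chart. We claim that $s$ extends across every point $z\in\partial b\setminus\Sigma$.

Let $\nu$ be the inner normal at $z$. For $p$ in a small neighborhood $\omega$ of $z$ in $M_z$, choose $g_p\in G_1\times G_2$ smoothly with $g_p\cdot z=p$ and $g_z=e$. After shrinking $\omega$, we have $g_p^{-1}\cdot(p+\eps\nu)\in b$ for all $p\in\omega$ and all small $\eps>0$. Then
\[
f_\eps(p):=g_p\cdot s\bigl(g_p^{-1}\cdot(p+\eps\nu)\bigr)
\]
is a continuous lift of $p\mapsto p+\eps\nu$. So it is a CR map $\omega\to\C^m$. By Theorem~\ref{Local} it extends to a ball $b'$ around $z$ that does not depend on $\eps$.

Near $z$ the extension equals $s(\,\cdot+\eps\nu)$, because lifts are unique and $M_z$ is a generic submanifold. Thus $s$ continues to $b'+\eps\nu$, which contains $z$ for small $\eps$. By the identity theorem the continuation is a section of $\pi$. This proves the claim.

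Consequently a germ of a section at the center of a coordinate ball in $\UC\setminus\Sigma$ extends to the whole ball. By Lemma~\ref{Connected}, $\pi$ is a surjective covering over $\UC\setminus\Sigma$. If $\Sigma$ is empty, we are done because $\UC$ is simply-connected.

Otherwise there is some $n\in N$, and $\g$ is simple and non-compact. Take a triple $(E,H,F)$ in $\g$ and put $z_0:=n\exp\bigl(\frac{i\pi}{4}(E+F)\bigr)$. Then $\tau_{z_0}H=-H$. By~\eqref{tau} the same holds at every point of $z_0\exp(\C H)$, so this curve avoids $\Sigma$. The group $\exp(i\R H)$ is compact, and $\Sigma$ is closed and invariant. Hence $z\exp(\C H)$ avoids $\Sigma$ for all $z$ near $z_0$. So the lift to $Z$ of the left-invariant vector field $H$ has entire integral curves through all points of a non-empty open set.

Expand the local flow of this lift as $\sum_ka_k(x)\zeta^k$, with $a_k\colon Z\to\C^m$ holomorphic. The upper semi-continuous regularization of $\limsup_k\frac1k\log|a_k|$ is plurisubharmonic or identically $-\infty$. It equals $-\infty$ on an open set, hence everywhere. By Hartogs' lemma the series converges on $Z\times\C$, so the lifted field is complete in complex time.

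By equivariance the same holds for all $\Ad(g)H$ with $g\in G$. These elements span $\uc$. Composing the flows of a basis, we obtain a neighborhood $O$ of $e$ such that through each $x\in Z$ there is a section over $\pi(x)O$. Thus $\pi$ is a covering, and hence biholomorphic.
\end{proof}

The next proof uses the familiar reduction to a torus, compare~\cite{CL} and~\cite{GI2}.

\begin{prop}\label{Univalent}
If $n\in N$ and $\pi(Z)\subset nG\exp(iW^0)$, then $\pi$ is injective.
\end{prop}

\begin{proof}
After a left translation we may assume $n=e$ and $G_1=G$. Let $T:=\exp(\lie{t})$, and let $C'$ be the intersection of $C_{\max}^0$ with an open Weyl chamber of $\lie{k}$. The set $\Xi:=G\exp(iC')G$ corresponds to the regular elements of $W^0$. It is open, and its complement in $G\exp(iW^0)$ is a finite union of submanifolds of codimension at least three. So $\pi^{-1}(\Xi)$ is connected.

By Lemma~\ref{Polar} we have $\Xi\cong(G\times G)/T\times C'$, with $T$ embedded diagonally. The connected group $T$ acts trivially on the discrete fibers over $\exp(iC')$. Hence
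\[
\pi^{-1}(\Xi)\cong(G\times G)/T\times\pi^{-1}\bigl(\exp(iC')\bigr).
\]
The last factor is therefore connected, and lies in one component $Z'$ of $\pi^{-1}(T^\C)$.

Now let $T$ act on $Z'$ through the first factor of $G\times G$. If a holomorphic function on $Z'$ transforms by a character $\chi$, its quotient by $\chi\circ\pi$ is $T$--invariant, hence constant. Fourier expansion shows that all holomorphic functions on $Z'$ are constant on the fibers of $\pi$. As $Z$ is Stein, $\pi$ is injective on $Z'$, and therefore on $\pi^{-1}(\Xi)$. Since $\pi$ is open and $\Xi$ is dense in $G\exp(iW^0)$, it is injective on $Z$.
\end{proof}

\subsection{The envelope of holomorphy of an orbit}

We use the following theorem of Neeb (\cite{Ne}), due to Lassalle (\cite{La}) for compact $\g$. If $D\subset W^0$ is an $\Ad(G)$--invariant domain, then $G\exp(iD)$ is Stein if and only if $D$ is convex.

\begin{thm}\label{Envelope}
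Let $\UC$ be simply-connected and let $(\sigma_1,\sigma_2)$ be irreducible.
\begin{enumerate}[(1)]
\item If $z\notin\Sigma$, every CR function on $M_z$ is the restriction of a unique holomorphic function on $\UC$.
\item Let $z=n\exp(iX)$ with $n\in N$ and $0\neq X\in W\cup-W$. Let $D$ be the interior of the convex hull of $\Ad(G)X$. Then every CR function on $M_z$ is the non-tangential boundary value of a unique holomorphic function on the Stein domain
\[
\Omega_z:=nG\exp(iD).
\]
These functions have no simultaneous analytic continuation beyond $\Omega_z$.
\end{enumerate}
The remaining orbits $nG$, $n\in N$, are totally real.
\end{thm}

\begin{proof}
All CR functions $f$ on $M_z$ have holomorphic extensions $\hat f$ to one connected open set $V$. In case (1) it is a neighborhood of $z$, by Theorem~\ref{Local}. In case (2) it is a wedge at $z$, because $\cC_z$ has interior points.

Consider the Riemann domain over $\UC$ whose points are the germs of families $(\varphi_f)_f$ of holomorphic functions defined on a common open set. Let $s$ be its section over $V$ given by $(\hat f)_f$, and let $\pi\colon Z\to\UC$ be the component containing $s(V)$. This is the maximal domain of simultaneous continuation of the $\hat f$. It is locally Stein over $\UC$ by the theorem of Cartan--Thullen, hence Stein by~\cite{DG}.

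An element $g\in G_1\times G_2$ acts on germs by $(\varphi_f)_f\mapsto(\varphi_{f\circ g}\circ g^{-1})_f$. All $g$ near $e$ map a fixed smaller neighborhood or wedge $V'$ into $V$. By uniqueness of extensions, $g\cdot s(p)=s(g\cdot p)$ for these $g$ and all $p\in V'$. So the connected group $G_1\times G_2$ preserves $Z$. If $\gamma$ is a path from $s(p)$ to $x$, then $g\cdot x$ is the end point of the lift of $g\cdot\pi(\gamma)$ starting at $s(g\cdot p)$. Hence the action is continuous, and the previous subsection applies.

{\bf(1)} By Proposition~\ref{Entire} each $\hat f$ extends to $\UC$, and $\widehat{f\circ g}=\hat f\circ g$ for all $g$. Evaluation at $z$ gives $\hat f=f$ on $M_z$. The extension is unique because $M_z$ is a generic submanifold.

{\bf(2)} By symmetry we may assume $X\in W$. The set $D$ is non-empty, since $\Ad(G)X$ spans $\g$ affinely. Let $v$ be a tangent vector at a point $n'\exp(iX')$, and let $\xi$ be its $\cU$--component in the coordinates of Lemma~\ref{Polar}. The formula for the differential of $\exp$ gives
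\begin{equation}\label{Component}
B(\xi,Y)=\im B(v,Y)\qquad\text{for all }Y\in\g^{X'} .
\end{equation}

We first construct Stein domains $\Omega^\eps\supset\overline{\Omega_z}$, $\eps>0$, whose intersection is $\overline{\Omega_z}$. For compact $\g$ we have $0\in D$, and we take $\Omega^\eps:=nG\exp\bigl(i(1+\eps)D\bigr)$.

For Hermitian $\g$, averaging over $K$ produces an element $A\in D$ that spans the center of $\lie{k}$. As $W$ is pointed, the $K$--average of any $Y\in W\setminus\{0\}$ is a positive multiple of $A$. So $B(A,Y)<0$. We claim that the left-invariant field $iA$ points strictly into $\Omega_z$ at every boundary point $n'\exp(iX')$. For $X'=0$ this holds because $A\in D$. For $X'\neq0$, every $Y\neq0$ with $B(D-X',Y)\leq0$ lies in $\cN(X')$, which is contained in $W\cap\g^{X'}$ by~\eqref{Explicit}. So~\eqref{Component} gives $B(\xi,Y)=B(A,Y)<0$, which proves the claim. The flow of $iA$ therefore maps $\overline{\Omega_z}$ into $\Omega_z$ in positive time, and we take $\Omega^\eps:=\Omega_z\exp(-i\eps A)$.

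Every holomorphic function on the domain of holomorphy $\Omega^\eps$ restricts to a CR function on $M_z$. Hence $\pi(Z)\subset\Omega^\eps$ for all $\eps$. Being open, $\pi(Z)$ lies in the interior of $\overline{\Omega_z}$, which is $\Omega_z$.

By Proposition~\ref{Univalent} and Neeb's theorem, $Z=nG\exp(iD')$ for an invariant open convex set $D'\subset D$. Since $V\subset Z$, we have $X\in\overline{D'}$. So $\overline{D'}$ contains the convex hull of $\Ad(G)X$, and $D'=D$. Thus $Z=\Omega_z$.

It remains to check the boundary values. By~\eqref{Component} and Theorem~\ref{LeviCone}(1), every direction pointing strictly into $\Omega_z$ at $z$ projects into the interior of $i\cC_z$. So near $z$ a non-tangential approach region lies in a wedge with an admissible cone. We may take this cone to contain the cone of $V$. The extension of $f$ to this wedge agrees with $\hat f$ on a common subwedge. Since $Z=\Omega_z$, it agrees with $\hat f$ on the whole wedge. Hence $\hat f$ has the non-tangential limit $f(z)$ at $z$, and equivariance gives the same at every point of $M_z$. Uniqueness follows from the boundary uniqueness theorem for wedges.
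\end{proof}

\begin{rem}
Proposition~\ref{Entire} shows that $\UC$ contains no proper invariant Stein domain if $G_1$ and $G_2$ are not conjugate. The criterion used in~\cite{Mie} applies only to domains that have a generic orbit in their boundary.
\end{rem}

\end{document}
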